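# SHARP CONDITIONS FOR THE ASYMPTOTIC EFFICIENCY OF GENERALIZED PROFILING IN ORDINARY DIFFERENTIAL EQUATIONS

Claude

*Autonomous unpublished manuscript*

Generalized profiling estimates the parameters of an ordinary differential equation from a basis expansion that is fitted to the data under a penalty for violating the equation. Qi and Zhao proved that the estimator is efficient if the smoothing parameter $\lambda_n$ grows faster than $n^2$ and, for cubic splines, the number of knots grows faster than $n^{1/3}$. We determine which conditions are actually needed. For correctly specified nonlinear systems, possibly partially observed, we derive a linear expansion of the estimator that is uniform in the smoothing parameter above a finite threshold. The threshold is zero under a growth condition. For fixed $\lambda$ the estimator is asymptotically normal but inefficient, with a loss of exact order $\lambda^{-2}$. The bias caused by cubic splines of mesh $h$ is $\{\beta+o(1)\}h^6$ with an explicit $\beta$. When $\beta\ne0$, efficiency therefore holds if and only if $\lambda_n\to\infty$, at any rate, and the number of knots grows faster than $n^{1/12}$. For Gaussian regression we also show that $\sqrt n$-consistency is lost when $\lambda_n\to0$, provided that the system is linear or the fit is not too rough.

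**1. Introduction.** Ordinary differential equations (ODEs) describe many systems in biology, chemistry and engineering. Their parameters usually have to be inferred from noisy measurements of some of the state variables. Maximum likelihood is the natural benchmark, but it requires a solution of the equations at every trial value, and the likelihood is often hard to optimize.

Several methods avoid the solver. Two-stage methods, which go back to Varah [13], smooth the data and then match the derivative of the smoother to the equation. Gugushvili and Klaassen [9] showed that they can be $\sqrt n$-consistent, and Dattner and Gugushvili [6] obtained efficiency by a one-step correction. In the generalized profiling procedure of Ramsay et al. [11], the equation enters the smoothing step itself, as a penalty with weight $\lambda$. The parameters are then chosen so that the penalized fit is as close as possible to the data.

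The basic asymptotic result for this procedure is Theorem 3.3 of Qi and Zhao [10]. It states that the profiling estimator has the limit distribution of the maximum likelihood estimator if
$$\lambda_n/n^2\to\infty\qquad\text{and}\qquad r_n=o(1/n),\tag{1.1}$$
where $r_n$ is the distance from the solutions of the ODE to the approximation space. The conditions arise because their proof needs the profiled criterion to be within $o_p(1/n)$ of the likelihood criterion. They are restrictive, since a large $\lambda$ brings back the difficult optimization that profiling was designed to avoid.

We know of no weaker conditions for this estimator, although related problems have been studied. Xun et al. [16] obtained asymptotic normality for partial differential equations, with a fixed basis that represents the solution exactly. Brunel and Clairon [4] and Clairon and Brunel [5] proved $\sqrt n$-normality at a fixed $\lambda$ for linear systems and a different estimator, which minimizes the penalized cost of tracking a preliminary smoother. Atchadé and Mukherjee [1] reached the rate $\sqrt n$ by debiasing a neural network fit. For least squares with a numerical solver of order four, Xue, Miao and Wu [15] showed that a step size $o(n^{-1/4})$ is enough.

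In this paper we linearize the stationarity equations of the two nested problems instead of comparing criterion values. Two facts emerge. First, in a correctly specified model the penalty only reweights the score and leaves it centered. A finite $\lambda$ thus costs variance but causes no bias. Second, the approximation error acts on the estimator through a smooth linear functional, so its effect is of second order. The second fact rests on the Aubin–Nitsche duality argument of finite element theory (see Giles and Süli [8]). Together they give necessary and sufficient conditions for efficiency when $\lambda_n$ stays above a finite threshold. Smoothing parameters that tend to zero need a separate argument. We give it for Gaussian regression, and Remark 6 states the cases left open.

We now describe the model. The state $u=(x,z)\in\mathbb R^p$ has an observed part $x$, of dimension at least one, and a hidden part $z$. It satisfies
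$$\dot u(t)=F(u(t),t,\theta),\qquad u(0)=\xi,\qquad 0\le t\le T.\tag{1.2}$$
Both $\theta$ and $\xi$ are unknown. We write $\vartheta=(\theta,\xi)$, denote the solution by $u_\vartheta$, and let $u_0=(x_0,z_0)$ be the solution at the true value $\vartheta_0$. The observations $(Y_i,T_i)$, $1\le i\le n$, are i.i.d., and $T_i$ has distribution $Q$ on $[0,T]$. For a loss $g$ and a path $u=(x,z)$, put
$$\ell_n(u)=\frac1n\sum_{i=1}^n g(Y_i,x(T_i)),\qquad \ell(u)=E\ell_n(u).$$

EXAMPLE 1 (Gaussian regression). $Y_i=x_0(T_i)+\varepsilon_i$, where the errors have independent $N(0,\sigma^2)$ coordinates and are independent of the $T_i$. Here $g(y,x)=|y-x|^2/(2\sigma^2)$.

EXAMPLE 2 (Logistic regression). Given $T_i$, the response is Bernoulli with log odds $x_0(T_i)$. Here $g(y,x)=\log(1+e^x)-xy$.

Section 2 defines the procedure. Section 3 contains the results on normality and efficiency, and Section 4 treats $\lambda\to0$. All proofs are in Section 5.

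**2. The generalized profiling procedure and the range of the smoothing parameter.** Let $\mathbb H$ be the Sobolev space of paths $u:[0,T]\to\mathbb R^p$ with norm $\|u\|^2=\|u\|_2^2+\|\dot u\|_2^2$, and let $\mathbb H_0=\{u\in\mathbb H:u(0)=0\}$. Closed balls of $\mathbb H$ are compact for the uniform norm, and $\|u\|_\infty^2\le C\|u\|_2\|u\|$. Derivatives of functionals are multilinear forms on $\mathbb H$, whose norms we also denote by $\|\cdot\|$. Operators and forms act on matrix-valued functions column by column. The penalty is
$$J(u,\theta)=\int_0^T|\dot u-F(u,t,\theta)|^2\,dt.$$

Let $\mathbb L_n\subset\mathbb H$ be a finite-dimensional subspace in which every initial value occurs, and let $\mathbb L_n^0=\mathbb L_n\cap\mathbb H_0$. Let $\Theta^*$ be a compact set with $\vartheta_0$ in its interior. The profiling estimator is defined by
$$\hat u(\vartheta,\lambda)\in\arg\min\{\ell_n(u)+\lambda J(u,\theta):u\in\mathbb L_n,\ u(0)=\xi\},\tag{2.1}$$
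$$\hat\vartheta_n(\lambda)\in\mathop{\arg\min}_{\vartheta\in\Theta^*}\ \ell_n(\hat u(\vartheta,\lambda)).\tag{2.2}$$
For $\lambda=\infty$, (2.1) minimizes $J$. The minimizers are global, and ties may be broken in any measurable way. Qi and Zhao minimize over an open set and assume that the estimator is tight. Such an estimator solves (2.2) with probability arbitrarily close to one when $\Theta^*$ is large, so our results for $\lambda_n\to\infty$ apply to it.

We use two further quantities. The benchmark $\tilde\vartheta_n$ minimizes $\ell_n(u_\vartheta)$ over $\Theta^*$. The nonrandom vector $\bar\vartheta_n(\lambda)$ is obtained from (2.1) and (2.2) with $\ell$ in place of $\ell_n$ and the same space $\mathbb L_n$.

The quality of $\mathbb L_n$ is measured by the seminorm
$$d_n(u)=\min\{\|u-w\|:w\in\mathbb L_n,\ w(0)=u(0)\}.$$
With $X_\vartheta=\partial u_\vartheta/\partial\vartheta$ and a closed ball $\mathcal N$ about $\vartheta_0$ in the interior of $\Theta^*$, put
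$$r_n=\sup_{\vartheta\in\Theta^*}d_n(u_\vartheta),\qquad r_n'=\sup_{\vartheta\in\mathcal N}d_n(X_\vartheta).$$
Up to a constant, $r_n$ is at most the corresponding quantity in [10]. Let $F\in C^3$. A central difference with step $\eta$ then approximates each column of $X_\vartheta$ with an error that has norm $O(\eta^2)$ and vanishes at $t=0$. Hence $r_n'\le C(r_n/\eta+\eta^2)$, and $r_n'=O(r_n^{2/3})$ if $r_n\to0$.

A nonlinear equation may explode under a bounded forcing term, so a small $\lambda$ need not confine the fit. Let $\bar\ell=\max_{\Theta^*}\ell(u_\vartheta)$, and let $\lambda_0$ be the infimum of those $\lambda>0$ for which
$$\{u\in\mathbb H:\ \lambda J(u,\theta)\le\bar\ell+1\text{ for some }\theta\text{ with }(\theta,u(0))\in\Theta^*\}$$
is bounded. Lemma 1 below shows that $\lambda_0<\infty$. We fix any $\lambda_1>\lambda_0$ and write $\Lambda=[\lambda_1,\infty]$. Clearly $\lambda_0=0$ under the growth condition
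$$\|u\|\le C\{1+J(u,\theta)^{1/2}\}\qquad\text{whenever }(\theta,u(0))\in\Theta^*.\tag{2.3}$$

By Gronwall's inequality, (2.3) holds if $|F|\le C(1+|u|)$. It also holds for the FitzHugh–Nagumo system $\dot x=c(x-x^3/3+z)$, $\dot z=-(x-a+bz)/c$ with $c>0$. Indeed, multiplying the forced system by $u$ bounds $\|u\|_\infty$, and multiplying its first equation by $\dot x$ then bounds $\|\dot x\|_2$.

**3. Asymptotic normality and efficiency.** We begin with three assumptions.

ASSUMPTION 1. $F$ is of class $C^3$, and (1.2) has a solution on $[0,T]$ for every $\vartheta\in\Theta^*$.

ASSUMPTION 2. The loss $g$ is nonnegative and $C^2$ in $x$. For every $R$,
$$E\sup_{|x|\le R}\{g(Y_1,x)+|g_x(Y_1,x)|^2+|g_{xx}(Y_1,x)|\}<\infty.$$

ASSUMPTION 3. The function $\vartheta\mapsto\ell(u_\vartheta)$ has its unique minimum over $\Theta^*$ at $\vartheta_0$, and its Hessian $V$ at $\vartheta_0$ is nonsingular.

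REMARK 1. These assumptions follow from those of Theorem 3.3 in [10]. They allow a misspecified model, because $\ell'(u_0)$ need not vanish.

THEOREM 3.1. *Suppose that Assumptions 1–3 hold and $r_n\to0$. Let $\lambda_n\in(0,\infty]$, which may depend on the data, tend to infinity in probability. Then $\hat\vartheta_n(\lambda_n)$ exists with probability tending to one, and*
$$\hat\vartheta_n(\lambda_n)-\tilde\vartheta_n=O_p\Big(r_n+\big(\|\ell'(u_0)\|+n^{-1/2}\big)\big(\lambda_n^{-1}+r_n'\big)\Big).$$

REMARK 2.

(1) With no additional hypothesis, (1.1) can thus be replaced by $\lambda_n/\sqrt n\to\infty$ and $r_n=o(n^{-3/4})$. If $\ell'(u_0)=0$, as in Examples 1 and 2, it can be replaced by $\lambda_n\to\infty$ and $r_n=o(n^{-1/2})$.

(2) Under misspecification the condition $\lambda_n/\sqrt n\to\infty$ cannot be relaxed. Take $p=1$, $F\equiv0$, $\vartheta=\xi$ and $g=(y-x)^2/2$. Let $Q$ be uniform on $[0,1]$, and let $Y_i=T_i+\varepsilon_i$ with standard normal errors. For splines with mesh tending to zero, we show in Section 5 that $\hat\vartheta_n-\tilde\vartheta_n=-\{1+o_p(1)\}/(24\lambda_n)$.

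The remaining results concern correctly specified models.

ASSUMPTION 4. $Q$ has a positive density $f$. For almost every $t$, the point $x_0(t)$ minimizes $x\mapsto E[g(Y_1,x)\mid T_1=t]$, and $I(t)=E[g_{xx}(Y_1,x_0(t))\mid T_1=t]$ is positive definite.

ASSUMPTION 5. The loss $g$ is $C^3$ in $x$, and $E\sup_{|x|\le R}\{|g_{xx}|^2+|g_{xxx}|^2\}(Y_1,x)<\infty$ for every $R$. Moreover, $d_n(u)\to0$ for every $u\in\mathbb H$.

REMARK 3. The conditions on $g$ hold in Examples 1 and 2. The condition on $d_n$ holds for splines whose mesh tends to zero, however slowly.

Write $X=X_{\vartheta_0}$, $Lw=\dot w-F_u(u_0,t,\theta_0)w$ and $\Omega=\operatorname{diag}(fI,0)$. Define
$$[v,w]=\int_0^T(Lv)^\top Lw\,dt,\qquad \mathcal I(v,w)=\ell''(u_0)[v,w]=\int_0^Tv^\top\Omega w\,dt.$$
Since $L$ is an isomorphism from $\mathbb H_0$ onto $L^2$, the form $[\cdot,\cdot]$ is an equivalent inner product on $\mathbb H_0$. Define $K:\mathbb H\to\mathbb H_0$ by
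$$[K\psi,w]=\mathcal I(\psi,w)\qquad\text{for all }w\in\mathbb H_0.$$
Equivalently, $K\psi$ is found by solving two linear equations:
$$-\dot\pi-F_u^\top\pi=\Omega\psi,\quad\pi(T)=0,\qquad L(K\psi)=\pi,\quad K\psi(0)=0.\tag{3.1}$$

Put $\alpha=1/(2\lambda)$. The operator $1+\alpha K$ is invertible on $\mathbb H$ by the Lax–Milgram lemma, and we set
$$Z_\lambda=(1+\alpha K)^{-1}X,\qquad\Psi_\lambda=(1+\alpha K)^{-2}X,\qquad\phi_\lambda=K\Psi_\lambda,\qquad V_\lambda=\mathcal I(Z_\lambda,Z_\lambda).$$
All four are continuous in $\alpha\ge0$, and $V_\infty=V$. If $\mathcal I(Z_\lambda c,Z_\lambda c)=0$, then $KZ_\lambda c=0$, so $Z_\lambda c=Xc$ and $c^\top Vc=0$. Hence $V_\lambda$ is nonsingular.

THEOREM 3.2. *Under Assumptions 1–5, with probability tending to one $\hat\vartheta_n(\lambda)$ exists for all $\lambda\in\Lambda$, and*
$$\sup_{\lambda\in\Lambda}\Big|\hat\vartheta_n(\lambda)-\bar\vartheta_n(\lambda)+V_\lambda^{-1}\ell_n'(u_0)[\Psi_\lambda]\Big|=o_p(n^{-1/2}).$$

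The vector $\ell_n'(u_0)[\Psi_\lambda]$ is an average of centered i.i.d. terms. Call $g$ a *likelihood loss* if $E[g_xg_x^\top(Y_1,x_0(T_1))\mid T_1]=I(T_1)$, as in both examples. For such a loss and $\lambda_n\to\lambda\in\Lambda$, Theorem 3.2 gives
$$\sqrt n\{\hat\vartheta_n(\lambda_n)-\bar\vartheta_n(\lambda_n)\}\Rightarrow N(0,\Sigma_\lambda),\qquad\Sigma_\lambda=V_\lambda^{-1}\mathcal I(\Psi_\lambda,\Psi_\lambda)V_\lambda^{-1}.\tag{3.2}$$
We call the estimator *efficient* if $\sqrt n\{\hat\vartheta_n(\lambda_n)-\vartheta_0\}\Rightarrow N(0,V^{-1})$, which is the limit for maximum likelihood.

THEOREM 3.3. *Suppose that Assumptions 1–5 hold and that $g$ is a likelihood loss.*

(i) *For every finite $\lambda$, the matrix $\Sigma_\lambda-V^{-1}$ is positive semidefinite and nonzero. As $\lambda\to\infty$, it equals $\lambda^{-2}\Xi+O(\lambda^{-3})$ for some $\Xi\neq0$.*

(ii) *For nonrandom $\lambda_n\in\Lambda$, the estimator is efficient if and only if $\lambda_n\to\infty$ and $\bar\vartheta_n(\lambda_n)-\vartheta_0=o(n^{-1/2})$.*

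REMARK 4. The theorem concerns the whole vector $\vartheta$, including the initial values. It does not exclude that a particular coordinate is efficient at a finite $\lambda$ in a special model.

It remains to evaluate the bias. Let
$$s_n=r_n+\sup_{\lambda\in\Lambda}\{d_n(Z_\lambda)+d_n(\phi_\lambda)\}.$$
By the *spline space of degree $m$* we mean the paths whose coordinates are $C^{m-1}$ splines of degree $m\ge1$ on $k_n\to\infty$ equal subintervals, each of length $h_n=T/k_n$.

THEOREM 3.4. *Suppose that Assumptions 1–5 hold.*

(i) *We have $s_n\to0$ and $\bar\vartheta_n(\lambda)-\vartheta_0=O(r_ns_n)$ uniformly in $\lambda\in\Lambda$.*

(ii) *Let $\mathbb L_n$ be the spline space of degree $m$, and suppose that $F\in C^{m+1}$ and $\Omega\in C^{m-1}$. Then, uniformly in $\lambda\in\Lambda$,*
$$\bar\vartheta_n(\lambda)-\vartheta_0=h_n^{2m}\{\beta_\lambda+o(1)\},\qquad\beta_\lambda=\frac{|B_{2m}|}{(2m)!}\,V_\lambda^{-1}\int_0^T\big(\phi_\lambda^{(m+1)}\big)^\top u_0^{(m+1)}\,dt,$$
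*where $B_{2m}$ is the Bernoulli number.*

COROLLARY 3.1. *In the setting of Theorem 3.4(ii), let $g$ be a likelihood loss and let $\lambda_n\in\Lambda$ be nonrandom. The estimator is efficient if*
$$\lambda_n\to\infty\qquad\text{and}\qquad k_n/n^{1/(4m)}\to\infty.\tag{3.3}$$
*If $\beta_\infty\ne0$, then (3.3) is also necessary.*

REMARK 5.

(1) For cubic splines, (3.3) requires $k_n\gg n^{1/12}$, whereas [10] requires $k_n\gg n^{1/3}$.

(2) The expansions are uniform in $\lambda$. Therefore (3.3) remains sufficient for any data-driven $\lambda_n$ that tends to infinity in probability.

(3) The case $\beta_\infty\ne0$ occurs. Take $\dot x=\theta t^3$ in Example 1, with $\sigma=T=1$, $Q$ uniform and $m=3$. Then $X=(t^4/4,1)$, $-\ddot\phi_\infty=X$ and $|B_6|/6!=1/30240$. This gives $V\beta_\infty=(-\theta_0/5040,0)^\top$, so the exponent $1/12$ cannot be lowered.

**4. The behavior of the estimator when $\lambda\to0$.** When the penalty is weak, the prescribed initial value affects the fit only in a short interval near $t=0$. The estimator of $\xi$ then depends mainly on the few observations in that interval. The next theorem makes this precise.

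THEOREM 4.1. *Consider Example 1 under Assumptions 1–5, and let $\lambda_n\to0$ be positive and nonrandom. Then $\sqrt n|\hat\vartheta_n(\lambda_n)-\vartheta_0|\to\infty$ in probability in each of the following cases.*

(a) *$F$ is affine in $(u,\theta)$.*

(b) *Condition (2.3) holds, $f$ is bounded away from zero and infinity, $\mathbb L_n$ is the spline space of degree $m$, and $b_n=h_n+\sqrt{\lambda_n}$ satisfies $nb_n^3\to\infty$.*

*In case (b) there is moreover a constant $C$ such that, for $0<\kappa\le1$,*
$$\limsup_{n\to\infty}P\{|\hat\vartheta_n(\lambda_n)-\vartheta_0|\le\kappa(nb_n)^{-1/2}\}\le C\sqrt\kappa.\tag{4.1}$$

COROLLARY 4.1. *Consider Example 1 with cubic splines, under Assumptions 1–5 and (2.3). Suppose that $F\in C^4$, $f\in C^2[0,T]$ and $\beta_\infty\ne0$. Suppose also that $F$ is affine in $(u,\theta)$ or that $k_n=o(n^{1/3})$. Then, for an arbitrary nonrandom sequence $\lambda_n\in(0,\infty]$, the estimator is efficient if and only if $\lambda_n\to\infty$ and $k_n/n^{1/12}\to\infty$.*

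REMARK 6. Sufficiency of $\lambda_n\to\infty$ has been proved for all models of Section 3. Necessity has not been proved in three situations:

- $\lambda_n\to0$ outside Example 1;
- $\lambda_n\to0$ for a nonlinear system outside case (b), in particular when $nb_n^3\not\to\infty$;
- $0<\liminf\lambda_n\le\lambda_0$, which can occur only if (2.3) fails.

**5. Proofs.** Put $\mathcal J(u,\vartheta)=J(u,\theta)/2$, so that (2.1) minimizes $\mathcal E_n=\mathcal J+\alpha\ell_n$. The letters $c$ and $C$ denote positive constants that do not depend on $n$ or $\lambda$. The functional $\mathcal J$ is $C^3$, its derivatives are bounded on bounded sets, and
$$\mathcal J_u(u,\vartheta)[w]=\int_0^T\{\dot u-F(u,t,\theta)\}^\top\{\dot w-F_u(u,t,\theta)w\}\,dt.\tag{5.1}$$
At $(u_0,\vartheta_0)$ we have $\mathcal J_{uu}=[\cdot,\cdot]$ and $\mathcal J_{\vartheta u}=-[X,\cdot]$. We start with three lemmas. The first is the Gronwall argument used for Theorem 3.1 of [10].

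LEMMA 1. *Under Assumption 1 there is $\rho>0$ such that $\vartheta\in\Theta^*$, $u(0)=\xi$ and $J(u,\theta)\le\rho$ imply $\|u-u_\vartheta\|\le CJ(u,\theta)^{1/2}$.*

PROOF. Up to the first time at which $|u-u_\vartheta|=1$, Gronwall's inequality gives $|u-u_\vartheta|\le CJ^{1/2}$, uniformly over $\Theta^*$. If $C\rho^{1/2}<1$, that time is never reached. The equation then gives $\|\dot u-\dot u_\vartheta\|_2\le J^{1/2}+C\|u-u_\vartheta\|_2$. $\square$

LEMMA 2. *Under Assumption 2, almost surely $\ell_n^{(j)}\to\ell^{(j)}$ uniformly on bounded subsets of $\mathbb H$ for $j=0,1,2$. Also $\|(\ell_n'-\ell')(u_0)\|=O_p(n^{-1/2})$. Under Assumption 5, on each ball $\ell''$ is Lipschitz for the uniform norm and $\sup_u\|(\ell_n''-\ell'')(u)\|=O_p(n^{-1/2})$.*

PROOF. Consider the functions $(y,t)\mapsto g_{xx}(y,x(t))[v(t),w(t)]$, indexed by the observed parts $x,v,w$ of paths in a closed ball of $\mathbb H$. The index set is compact for the uniform norm, the functions are continuous in the index, and they have an integrable envelope. The class is therefore Glivenko–Cantelli ([12], Example 19.8). The same argument applies for $j=0,1$.

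Next, $(\ell_n'-\ell')(u_0)$ is an average of centered, square integrable, i.i.d. elements of a Hilbert space, which gives the stated rate.

Under Assumption 5 the functions are Lipschitz in the index, with a square integrable constant. A ball of $\mathbb H$ has $\eta$-entropy $O(1/\eta)$ for the uniform norm [3]. Hence the bracketing integral is finite and the class is Donsker ([12], Theorem 19.5). $\square$

LEMMA 3. *Suppose that one of the following holds.*

(A) *Assumptions 1–3 hold, $r_n\to0$, and $\lambda$ ranges over $[\underline\lambda_n,\infty]$ for a nonrandom sequence $\underline\lambda_n\to\infty$.*

(B) *Assumptions 1–5 hold and $\lambda$ ranges over $\Lambda$.*

*Then, almost surely, the following statements hold for large $n$ and all such $\lambda$. The estimator $\hat\vartheta=\hat\vartheta_n(\lambda)$ exists, and with $\hat u=\hat u(\hat\vartheta,\lambda)$ we have $(\hat u,\hat\vartheta)\to(u_0,\vartheta_0)$ uniformly in $\lambda$. On a fixed neighborhood of $(u_0,\vartheta_0)$,*
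$$\partial_u^2\mathcal E_n[w,w]\ge c\|w\|^2,\qquad w\in\mathbb H_0.\tag{5.2}$$
*The derivative $\hat Z$ of $\hat u(\cdot,\lambda)$ at $\hat\vartheta$ exists, has columns in $\mathbb L_n$, and satisfies $\hat Z(0)=X(0)$. For all $w\in\mathbb L_n^0$, with all derivatives evaluated at $(\hat u,\hat\vartheta)$,*
$$\mathcal J_u[w]+\alpha\ell_n'[w]=0,\tag{5.3}$$
$$\mathcal J_{uu}[\hat Z,w]+\mathcal J_{\vartheta u}[w]+\alpha\ell_n''[\hat Z,w]=0,\tag{5.4}$$
$$\ell_n'[\hat Z]=0.\tag{5.5}$$
*The same is true with $\ell$ in place of $\ell_n$.*

PROOF. Fix a sample sequence for which the uniform convergence in Lemma 2 holds. In case (B),
$$d_n(u)\le\|u-u(0)\|+d_n(u(0))\le C\|u\|.$$
Thus $d_n\to0$ uniformly on compact sets, and $r_n\to0$ in this case as well.

Take arbitrary $\vartheta_n\in\Theta^*$ and admissible $\lambda_n$. Choose $w_n\in\mathbb L_n$ with $w_n(0)=\xi_n$ and $\|w_n-u_{\vartheta_n}\|\le r_n$. Since $g\ge0$, every feasible $u$ with $\mathcal E_n(u)\le\mathcal E_n(w_n)$ satisfies
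$$J(u,\theta_n)\le\ell_n(w_n)/\lambda_n+O(r_n^2)\le(\bar\ell+1)/\lambda_1$$
for large $n$. Hence inner minimizers $\hat u_n$ exist and are bounded in $\mathbb H$.

Every subsequence therefore has a further subsequence along which $\alpha_n\to\alpha$, $\vartheta_n\to\vartheta$, and $\hat u_n\to u$ weakly and uniformly. Along it, $\ell_n(\hat u_n)\to\ell(u)$ and $\mathcal J(u,\vartheta)\le\liminf\mathcal J(\hat u_n,\vartheta_n)$. Comparison with $w_n$ gives
$$\limsup\mathcal J(\hat u_n,\vartheta_n)\le\alpha\{\ell(u_\vartheta)-\ell(u)\}.\tag{5.6}$$
We deduce two claims.

*Claim 1. If $\vartheta_n\to\vartheta_0$, then $\hat u_n\to u_0$ in $\mathbb H$.* The right side of (5.6) is nonpositive, because $\alpha=0$ in case (A) and $u_0$ minimizes $\ell$ over $\mathbb H$ in case (B). Now apply Lemma 1.

*Claim 2. If $\limsup\ell_n(\hat u_n)\le\ell(u_0)$, then $\vartheta_n\to\vartheta_0$.* Here $\ell(u)\le\ell(u_0)$. By Assumption 3 it suffices to show that $u=u_\vartheta$. If $\alpha=0$, this follows from (5.6).

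If $\alpha>0$, we are in case (B). Every path starting at $\xi$ is a limit of paths in $\mathbb L_n$ starting at $\xi_n$. Hence $u$ minimizes $\mathcal J(\cdot,\vartheta)+\alpha\ell$ over $u+\mathbb H_0$. But $u$ is also a global minimizer of $\ell$, so $\ell'(u)=0$. It follows that $\mathcal J_u(u,\vartheta)$ vanishes on $\mathbb H_0$. The map $w\mapsto\dot w-F_u(u,t,\theta)w$ sends $\mathbb H_0$ onto $L^2$, so (5.1) gives $\dot u=F(u,t,\theta)$. This proves Claim 2.

Inequality (5.2) follows by continuity from the coercivity of $[\cdot,\cdot]$. We use here that $\alpha\to0$ in case (A) and that $\ell''(u_0)\ge0$ in case (B). By Claim 1, there is a fixed closed ball about $\vartheta_0$ on which, for large $n$, all inner minimizers lie in the interior of a ball where (5.2) holds. They are therefore unique, and they are $C^1$ in $\vartheta$ by the implicit function theorem.

Claim 1 also gives $\ell_n(\hat u(\vartheta_0,\lambda))\to\ell(u_0)$. By Claim 2, all $\vartheta$ that do at least as well as $\vartheta_0$ in (2.2) converge uniformly to $\vartheta_0$. So (2.2) has a solution, which is interior and consistent. Finally, (5.3) and (5.5) are the two stationarity conditions, and (5.4) is the derivative of (5.3). $\square$

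PROOF OF THEOREM 3.1. Choose nonrandom $\underline\lambda_n\to\infty$ with $P(\lambda_n\ge\underline\lambda_n)\to1$, and apply Lemma 3(A). Put $u^*=u_{\hat\vartheta}$, $X^*=X_{\hat\vartheta}$ and $\nu=\|\ell_n'(u^*)\|$. Note that $\nu$ is bounded.

Take $w\in\mathbb L_n$ with $w(0)=\hat\xi$ and $\|w-u^*\|\le r_n$. Since $\mathcal J_u(u^*,\hat\vartheta)=0$, (5.2) and (5.3) give
$$c\|\hat u-w\|\le\|\mathcal J_u(w,\hat\vartheta)+\alpha\ell_n'(w)\|\le C(r_n+\alpha\nu).$$
Thus $\|\hat u-u^*\|\le C(r_n+\alpha\nu)$.

Differentiating the identity $\mathcal J_u(u_\vartheta,\vartheta)=0$ shows that $X^*$ satisfies (5.4) at $(u^*,\hat\vartheta)$ with $\alpha=0$. Comparing $\hat Z$ in the same way with the best approximation of $X^*$, we get
$$\|\hat Z-X^*\|\le C(r_n'+r_n+\alpha).$$

Let $M_n(\vartheta)=\ell_n(u_\vartheta)$. By (5.5),
$$|\nabla M_n(\hat\vartheta)|=|\ell_n'(u^*)[X^*]-\ell_n'(\hat u)[\hat Z]|\le C\|\hat u-u^*\|+\nu\|\hat Z-X^*\|\le C\{r_n+\nu(\alpha+r_n')\}.$$
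By Lemma 2 and Assumption 3, $\tilde\vartheta_n$ is consistent, $\nabla^2M_n\ge c$ near $\vartheta_0$, and $\nabla M_n(\vartheta_0)=O_p(n^{-1/2})$. Hence $\tilde\vartheta_n-\vartheta_0=O_p(n^{-1/2})$ and $|\hat\vartheta-\tilde\vartheta_n|\le C|\nabla M_n(\hat\vartheta)|$. Moreover,
$$\nu\le\|\ell'(u_0)\|+O_p(n^{-1/2})+C|\hat\vartheta-\tilde\vartheta_n|.$$
Since $\alpha+r_n'\to0$, the contribution of the last term can be absorbed on the left. $\square$

In the next three proofs we omit the subscript $\lambda$ on $Z,\Psi,\phi$, and all remainders are uniform over $\Lambda$. Let $a(v,w)=[v,w]+\alpha\mathcal I(v,w)$. This form is uniformly bounded on $\mathbb H$ and uniformly coercive on $\mathbb H_0$. The definitions give, for $w\in\mathbb H_0$,
$$a(Z,w)=[X,w],\qquad a(\phi,w)=\mathcal I(Z,w),\qquad\Psi=Z-\alpha\phi.\tag{5.7}$$
The families $Z_\lambda$ and $\phi_\lambda$ are compact in $\mathbb H$, so $s_n\to0$.

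Let $(\bar u,\bar\vartheta,\bar Z)$ be the solution provided by Lemma 3 with $\ell$ in place of $\ell_n$. At $(u_0,\vartheta_0)$, the population form of (5.4) is the first equation in (5.7). Coercivity therefore gives
$$\|\bar Z-Z\|\le C\{s_n+\|\bar u-u_0\|+|\bar\vartheta-\vartheta_0|\}\to0.\tag{5.8}$$

PROOF OF THEOREM 3.2. Put
$$\Delta=\hat u-\bar u,\qquad\delta=\hat\vartheta-\bar\vartheta,\qquad D=\ell_n'(u_0),\qquad\tau=\|\Delta\|+|\delta|+n^{-1/2}.$$
Lemma 3 gives $\tau=o_p(1)$. By Lemma 2 and $\ell'(u_0)=0$,
$$\ell_n'(\hat u)-\ell'(\bar u)=D+\mathcal I(\Delta,\cdot)+o_p(\tau),\qquad\|\ell_n''(\hat u)-\ell''(\bar u)\|=O_p(\tau).$$
We subtract the population versions of (5.3)–(5.5) from the sample versions.

Equation (5.4) and coercivity give $\|\hat Z-\bar Z\|=O_p(\tau)$. Since $\ell'(\bar u)\to0$, equation (5.5) gives
$$0=\{\ell_n'(\hat u)-\ell'(\bar u)\}[\hat Z]+\ell'(\bar u)[\hat Z-\bar Z]=D[Z]+\mathcal I(Z,\Delta)+o_p(\tau).\tag{5.9}$$
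Equation (5.3) gives, for $w\in\mathbb L_n^0$,
$$[\Delta-X\delta,w]+\alpha\mathcal I(\Delta,w)+\alpha D[w]=o_p(\tau)\|w\|.$$

The path $\omega=\Delta-\bar Z\delta$ belongs to $\mathbb L_n^0$. By (5.7) and (5.8), the last equation becomes
$$a(\omega,w)=-\alpha D[w]+o_p(\tau)\|w\|,\qquad w\in\mathbb L_n^0.$$
The choice $w=\omega$ yields $\|\omega\|=O_p(n^{-1/2})+o_p(\tau)$. Taking for $w$ the best approximations of the columns of $\phi$ yields
$$\mathcal I(Z,\omega)=a(\phi,\omega)=-\alpha D[\phi]+o_p(\tau).$$

Substituting $\Delta=\bar Z\delta+\omega$ in (5.9), we obtain $V_\lambda\delta=-D[\Psi]+o_p(\tau)$. The bounds on $\delta$ and $\omega$ imply $\tau=O_p(n^{-1/2})+o_p(\tau)$. Hence $\tau=O_p(n^{-1/2})$, and the theorem follows. $\square$

PROOF OF THEOREM 3.3. (i) Identify paths that have the same observed part. Then $\mathcal I$ is an inner product, and $K$ remains well defined. The identity $\mathcal I(\psi,K\psi')=[K\psi,K\psi']$ shows that $K$ is symmetric and nonnegative. It is positive definite, because $K\psi=0$ forces $\mathcal I(\psi,w)=0$ for all $w\in\mathbb H_0$, and hence $\psi=0$.

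By symmetry, $\mathcal I(X,\Psi)=V_\lambda$. Thus $R=\Psi V_\lambda^{-1}-XV^{-1}$ is orthogonal to the span $\mathbb X$ of the columns of $X$, and
$$\Sigma_\lambda-V^{-1}=\mathcal I(R,R).$$

The space $\mathbb X$ is not invariant under $K$. Otherwise it would be spanned by eigenvectors of $K$ with positive eigenvalues, and all of these vanish at $t=0$. But the column of $X$ that corresponds to an observed initial value does not vanish there.

Suppose that $R=0$ for some $\alpha>0$. Then $(1+\alpha K)^2\mathbb X=\mathbb X$. So $\mathbb X$ is spanned by vectors $\psi$ that satisfy $(1+\alpha K)^2\psi=c^2\psi$ for some $c>0$. Since $1+\alpha K+c$ is injective, each of them is an eigenvector of $K$. This contradicts the preceding paragraph.

Let $P$ be the orthogonal projection onto $\mathbb X$. Since $\Psi=X-\lambda^{-1}KX+O(\lambda^{-2})$, we have
$$R=(1-P)\Psi V_\lambda^{-1}=-\lambda^{-1}(1-P)KXV^{-1}+O(\lambda^{-2}).$$
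The leading term is nonzero because $\mathbb X$ is not invariant. This proves (i).

(ii) Sufficiency follows from (3.2), since $\Sigma_\infty=V^{-1}$. Conversely, suppose that the estimator is efficient, and take any subsequence along which $\lambda_n\to\lambda\in\Lambda$. The sequence in (3.2) differs from $\sqrt n(\hat\vartheta-\vartheta_0)$ by a nonrandom shift. Comparing the moduli of the characteristic functions gives $\Sigma_\lambda=V^{-1}$, so $\lambda=\infty$ by (i). The two limits then coincide, and the shift must tend to zero. $\square$

PROOF OF THEOREM 3.4. (i) Let $u_n\in\mathbb L_n$ be the path with $u_n(0)=u_0(0)$ for which $e_n=u_0-u_n$ is $a$-orthogonal to $\mathbb L_n^0$. Then $\|e_n\|\le Cr_n$. Along any sequence in $\Lambda$, every weak limit of $e_n/r_n$ is orthogonal to all of $\mathbb H_0$ for the limiting form, and is therefore zero. (If $r_n=0$, then $e_n=0$.) Weak convergence in $\mathbb H$ implies uniform convergence, so
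$$\|e_n\|_\infty=o(r_n).\tag{5.10}$$

Now put $\Delta=\bar u-u_0$, $\delta=\bar\vartheta-\vartheta_0$, $\tau=\|\Delta\|+|\delta|$ and $\tau_\infty=\|\Delta\|_\infty+|\delta|$. Taylor's formula and (5.1) give
$$\ell'(\bar u)=\mathcal I(\Delta,\cdot)+O(\tau_\infty^2),\qquad\mathcal J_u(\bar u,\bar\vartheta)=[\Delta-X\delta,\cdot]+O(\tau\tau_\infty).$$
By (5.3) and (5.7), $a(\Delta-Z\delta,w)=O(\tau\tau_\infty)\|w\|$ for $w\in\mathbb L_n^0$. The path $\omega=\Delta+e_n-\bar Z\delta$ lies in $\mathbb L_n^0$. Taking $w=\omega$ and using (5.8), we find
$$\|\omega\|=O(\tau\tau_\infty)+o(|\delta|).$$

Since $\tau\to0$, this bound and (5.10) imply
$$\tau=O(r_n+|\delta|),\qquad\tau_\infty=o(r_n)+O(|\delta|),\qquad\|\omega\|=o(r_n^2+|\delta|).$$
Then (5.8) gives $\|\bar Z-Z\|=O(s_n+|\delta|)$, and (5.5) gives
$$0=\mathcal I(Z,\Delta)+O(\tau_\infty^2+\tau_\infty\|\bar Z-Z\|)=V_\lambda\delta-\mathcal I(Z,e_n)+o(r_ns_n+|\delta|).$$
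For every matrix $w$ with columns in $\mathbb L_n^0$, (5.7) and the orthogonality of $e_n$ give $\mathcal I(Z,e_n)=a(\phi-w,e_n)$. The best choice of $w$ shows that this is $O(r_ns_n)$. Hence $\delta=O(r_ns_n)$, and more precisely
$$\delta=V_\lambda^{-1}a(\phi-w,e_n)+o(r_ns_n).\tag{5.11}$$

(ii) Write $h=h_n$. The functions $u_\vartheta$ and $X$ are of class $C^{m+1}$. By (3.1), $K$ maps $C^j$ boundedly into $C^{j+2}$ for $0\le j\le m-1$. Iterating the identities $Z=X-\alpha KZ$ and $\Psi=Z-\alpha K\Psi$ shows that $Z$ and $\phi$ belong to $C^{m+1}$ and depend continuously on $\alpha$ in that norm. Thus $r_n\le s_n=O(h^m)$.

Let $P_n$ be the $L^2$ projection onto the splines of degree $m-1$ with the same simple knots. In (5.11) take $w=\int_0^tP_n\dot\phi$, and put $e_n'=\phi-w$. Then $\|e_n'\|=O(h^m)$. Moreover $h^{-m}(1-P_n)\dot\phi$ converges weakly to zero in $L^2$, so $\|e_n'\|_\infty=o(h^m)$.

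Every term of $a(e_n',e_n)$ except the product of the two derivatives contains an undifferentiated factor. By (5.10) and the preceding bounds, these terms are $o(h^{2m})$. Since $\dot u_n$ lies in the range of $P_n$,
$$a(e_n',e_n)=\int_0^T\{(1-P_n)\dot\phi\}^\top(1-P_n)\dot u_0\,dt+o(h^{2m}).$$

Barrow and Smith [2] proved that, for equally spaced knots and $v\in C^m[0,T]$,
$$h^{-2m}\|(1-P_n)v\|_2^2\to\frac{|B_{2m}|}{(2m)!}\,\|v^{(m)}\|_2^2.$$
Polarization gives the corresponding limit for inner products. It is uniform on compact subsets of $C^m$, because the forms are uniformly bounded. Inserting it in (5.11) proves (ii). $\square$

Corollary 3.1 follows from Theorems 3.3(ii) and 3.4(ii), because $\beta_\lambda\to\beta_\infty$ as $\lambda\to\infty$.

PROOF OF THEOREM 4.1. Let $\langle v,w\rangle_n$ be the average over the design points of the inner product of the observed parts of $v$ and $w$, and let $|\cdot|_n$ be the associated seminorm. With $\mu=2\sigma^2\lambda_n$, the inner problem minimizes
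$$\tfrac12|Y-u|_n^2+\mu\mathcal J(u,\vartheta).$$
A subscript $*$ refers to the first coordinate of $\xi$, which is observed.

*Case* (a). Condition on a design sequence whose empirical distributions $Q_n$ converge weakly to $Q$. Define $K_n\psi\in\mathbb L_n^0$ by
$$[K_n\psi,w]=\langle\psi,w\rangle_n,\qquad w\in\mathbb L_n^0.$$
Then $\|K_n\psi\|\le C|\psi|_n$. Viewed as an operator on values at the design points, $K_n$ is symmetric and nonnegative.

Let $u_{\vartheta,n}\in\mathbb L_n$ start at $\xi$ and be such that $u_{\vartheta,n}-u_\vartheta$ is $[\cdot,\cdot]$-orthogonal to $\mathbb L_n^0$. This path is affine in $\vartheta$, and its derivative $X_n$ converges to $X$ in $\mathbb H$. The inner stationarity condition reads $\hat u=u_{\vartheta,n}+\mu^{-1}K_n(Y-\hat u)$. At the design points this means $Y-\hat u=W(Y-u_{\vartheta,n})$, where $W=(1+K_n/\mu)^{-1}$. An interior solution of (2.2) therefore satisfies
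$$\langle W^2X_n,\,Y-u_{\hat\vartheta,n}\rangle_n=0.\tag{5.12}$$

Put $\psi_n=W^2X_{n*}/|W^2X_{n*}|_n$. At the design points, $(\mu+K_n)^2\psi_n=c_nX_{n*}$ for some $c_n>0$. Since $\mu\to0$, we get
$$|c_nX_{n*}-K_n^2\psi_n|_n\to0.$$
In particular $c_n$ is bounded. The paths $K_n^2\psi_n$ are bounded in $\mathbb H_0$. Along a subsequence they converge uniformly to some $\chi$ with $\chi(0)=0$, and $c_n\to c_\infty$. The observed parts of $c_\infty X_*$ and $\chi$ are continuous and agree $Q$-almost everywhere. Evaluation at $t=0$ gives $c_\infty=0$. Hence $c_n\to0$ and $|K_n^2\psi_n|_n\to0$.

It follows successively that
$$|K_n\psi_n|_n^2=\langle\psi_n,K_n^2\psi_n\rangle_n\to0,\qquad[K_n\psi_n,K_n\psi_n]=\langle\psi_n,K_n\psi_n\rangle_n\to0.$$
Thus $\langle\psi_n,w_n\rangle_n=[K_n\psi_n,w_n]\to0$ for every bounded sequence $w_n\in\mathbb L_n^0$. By Assumption 5 and the density of $\mathbb H_0$ in $L^2(Q)$, we conclude that $\langle\psi_n,w\rangle_n\to0$ for every continuous $w$. In particular $\langle\psi_n,X_n\rangle_n\to0$.

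Finally, (5.12) gives
$$\langle\psi_n,X_n\rangle_n(\hat\vartheta-\vartheta_0)=\langle\psi_n,Y-u_{\vartheta_0,n}\rangle_n.$$
Given the design, the right side is normal with variance $\sigma^2/n$. On the event $|\hat\vartheta-\vartheta_0|\le Cn^{-1/2}$ it must lie in a fixed interval of length $o(n^{-1/2})$. The probability of this tends to zero.

*Case* (b). Write $b=b_n$, $h=h_n$ and $\gamma=(nb)^{-1/2}$. Then $\gamma=o(b)$ and $\mu\le Cb^2$. All inequalities below hold with probability tending to one. For $u=(x,z)$, put
$$\|u\|_\mu^2=|u|_n^2+\mu\|u\|^2,\qquad N(u)^2=\|x\|_2^2+b^2\|x\|^2.$$

*Step 1: Preliminary bounds.* Integration by parts and $\sup_t|Q_n[0,t]-Q[0,t]|=O_p(n^{-1/2})$ give
$$\Big||u|_n^2-\int|x|^2\,dQ\Big|\le O_p(n^{-1/2})\|x\|_2\|x\|=o_p(1)N(u)^2.\tag{5.13}$$
Together with the inverse inequality $h\|x\|\le C\|x\|_2$ for splines, this yields
$$N(u)\le C\|u\|_\mu,\qquad u\in\mathbb L_n.\tag{5.14}$$
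Since $\|x\|_\infty^2\le CN(u)^2/b$, a variance computation in the dual of the Hilbert norm $N$ gives $|\langle\varepsilon,u\rangle_n|\le O_p(\gamma)N(u)$, uniformly in $u$.

We use Schoenberg's variation diminishing spline approximation [7]. It interpolates at $t=0$, is local, and increases neither the uniform norm nor the Lipschitz constant. For a $C^2$ function its error is $O(h^2)$ uniformly and $O(h)$ in $\mathbb H$. For $h\le\eta\le1$, apply it to $(1-t/\eta)_+$ and place the result in the first coordinate. For $\eta$ a fixed multiple of $b$, this gives $\zeta_\eta\in\mathbb L_n$ whose first coordinate starts at $1$, with
$$\|\zeta_\eta\|_\infty\le1,\qquad|\zeta_\eta|_n^2\le C\eta,\qquad\|\zeta_\eta\|^2\le C/\eta.$$

Put $\zeta=\zeta_{Mb}$, where $M\ge1$ will be chosen below. Let $Y^s$ be the data obtained by adding $s\gamma$ times the observed part of $\zeta(T_i)$ to $Y_i$. Fix $s_0$. We study the inner minimizer $\hat u$ for the data $Y^s$, uniformly over $|s|\le s_0$ and $|\vartheta-\vartheta_0|\le2\gamma$. The constants $c,C$ in Steps 2 and 3 do not depend on $M$ or $s_0$.

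*Step 2: The inner minimizer converges to $u_0$.* It exists by (2.3). Let $u_n=(x_n,z_n)$ be Schoenberg's approximation of $u_\vartheta$, and let $\Delta=\hat u-u_n$. Comparison with $u_n$ gives
$$\tfrac12|\Delta|_n^2+\mu\mathcal J(\hat u,\vartheta)\le\langle Y^s-u_n,\Delta\rangle_n+C\mu h^2\le o_p(b)\|\Delta\|_\mu+C\mu h^2.$$
By Lemma 1 and (2.3), $\|\Delta\|^2\le C\{\mathcal J(\hat u,\vartheta)+h^2\}$. Hence $\|\Delta\|_\mu=o_p(b)$, and (5.14) gives $\|\hat x-x_n\|=o_p(1)$.

The competitor $(\hat x,z_n)$ has the same data term as $\hat u$. Therefore $\mathcal J(\hat u,\vartheta)\le\mathcal J((\hat x,z_n),\vartheta)=o_p(1)$, and Lemma 1 gives $\|\hat u-u_0\|=o_p(1)$.

Consequently $\hat u$ is unique and is $C^2$ in $(s,\vartheta)$, and $\|\mathcal J_u(\hat u,\vartheta)\|=o_p(1)$. The form
$$A(v,w)=\langle v,w\rangle_n+\mu\mathcal J_{uu}(\hat u,\vartheta)[v,w]$$
is bounded for $\|\cdot\|_\mu$ and is coercive for that norm on $\mathbb L_n^0$.

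*Step 3: Derivatives of the outer score.* Let $Z_j=\partial\hat u/\partial\vartheta_j$. We claim that
$$\|Z_j\|_\mu^2\le Cb\quad\text{for all }j,\qquad|Z_*|_n^2\ge cb.\tag{5.15}$$
For a coordinate of $\theta$, we have $Z_j\in\mathbb L_n^0$ and $|A(Z_j,w)|\le C\mu\|w\|$ on $\mathbb L_n^0$. This gives $\|Z_j\|_\mu^2\le C\mu$. For a coordinate of $\xi$, $Z_j$ is $A$-orthogonal to $\mathbb L_n^0$. It has the same initial value as $\zeta_b$, once that bump is moved to the relevant coordinate. Hence $\|Z_j\|_\mu^2\le C\|\zeta_b\|_\mu^2\le Cb$.

For the lower bound, let $v$ be the observed part of $Z_*$. By (5.14), $N(Z_*)^2\le Cb$, so $\|v\|^2\le C/b$. Since $1\le\|v\|_\infty^2\le C\|v\|_2\|v\|$, we get $\|v\|_2^2\ge cb$. Now (5.13) completes the proof of (5.15).

Next, $U=\gamma^{-1}\partial_s\hat u$ lies in $\mathbb L_n^0$ and satisfies $A(U,w)=\langle\zeta,w\rangle_n$ there. Thus $U+Z_*-\zeta\in\mathbb L_n^0$, and $A(U+Z_*-\zeta,w)=-\mu\mathcal J_{uu}[\zeta,w]$ for $w\in\mathbb L_n^0$. It follows that
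$$\|U+Z_*-\zeta\|_\mu^2\le C\mu\|\zeta\|^2\le Cb/M,\qquad\mu\|U\|^2\le Cb.\tag{5.16}$$

Define $S(s,\vartheta)=\langle Y^s-\hat u,Z_*\rangle_n$. It vanishes at every interior solution of (2.2). Let $\partial$ denote either $\partial/\partial\vartheta_j$ or $\gamma^{-1}\partial/\partial s$. Then $\partial Z_*\in\mathbb L_n^0$, and the inner stationarity condition gives
$$\partial S=\langle\partial Y^s-\partial\hat u,Z_*\rangle_n+\mu\mathcal J_u[\partial Z_*].$$
Differentiating $A(Z_*,w)=0$ gives $|A(\partial Z_*,w)|\le C\mu\|Z_*\|(1+\|\partial\hat u\|)\|w\|$. Hence $\|\partial Z_*\|\le C\|Z_*\|(1+\|\partial\hat u\|)$. By (5.15), (5.16) and $\|\mathcal J_u\|=o_p(1)$, the term $\mu\mathcal J_u[\partial Z_*]$ is $o_p(b)$. Therefore
$$|\nabla_\vartheta S|\le Cb,\qquad\gamma^{-1}\partial_sS=\langle\zeta-U,Z_*\rangle_n+o_p(b)\ge cb-CbM^{-1/2}+o_p(b).$$
We now fix $M$ so large that the last bound exceeds $cb/2$.

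*Step 4: Conclusion.* Let $G_s$ be the event that the estimator computed from $Y^s$ lies within $\kappa\gamma$ of $\vartheta_0$. By Step 3 there is a constant $C_1$, not depending on $\kappa$ or $s_0$, such that $G_s$ and $G_{s'}$ cannot both occur when $|s-s'|\ge C_1\kappa$. Hence, for any fixed $k$ and a sufficiently large $s_0$,
$$\sum_{j=0}^{k-1}P(G_{jC_1\kappa})\le1+o(1).$$
Given the design, the total variation distance between the laws of $Y^s$ and $Y$ is at most $|s|\gamma\sqrt n\,|\zeta|_n/\sigma\le C|s|$. It follows that
$$\limsup_{n\to\infty}P(G_0)\le1/k+Ck\kappa.$$
The choice $k=\lceil\kappa^{-1/2}\rceil$ proves (4.1). Since $\sqrt n\,\gamma\to\infty$, the theorem follows. $\square$

PROOF OF COROLLARY 4.1. Sufficiency is contained in Corollary 3.1. Suppose that the estimator is efficient. Theorem 4.1 rules out any subsequence along which $\lambda_n\to0$, since $k_n=o(n^{1/3})$ implies $nb_n^3\to\infty$. Thus $\liminf\lambda_n>0=\lambda_0$, and Corollary 3.1 gives necessity. $\square$

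PROOF OF THE CLAIM IN REMARK 2(2). The derivation of (5.12) applies to any responses and any $\lambda$. Here $\mu=2\lambda_n$, $X_n=1$, and $\tilde\vartheta_n$ is the sample mean $\bar Y$ with probability tending to one. Therefore
$$\hat\vartheta_n-\bar Y=\frac{\langle W^21,Y-\bar Y\rangle_n}{\langle W^21,1\rangle_n},\qquad W^2=1-\lambda_n^{-1}K_n+O(\lambda_n^{-2}).$$
The Galerkin solutions $K_n1$ converge uniformly to $t-t^2/2$. The claim follows from $\int_0^1(t-t^2/2)(t-1/2)\,dt=1/24$. $\square$
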